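# Maximum power per bit in a feedback controlled Brownian ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A feedback controlled ratchet lifts a load by switching a potential according to what it learns about the particles. We determine the largest power that one particle can deliver per unit of information, for any periodic potential and over all controllers, including those with memory or delay. If the force of the potential lies between $-A$ and $B$, the power per particle is at most $K(A/B)\,AB\,I/\gamma$, where $I$ is the mutual information between the positions and the switch and $\gamma$ is the friction coefficient. We find the optimal function $K$. It equals $1/8$ for $A\le B$ and tends to $0.4072\ldots$ for $A\gg B$. We prove the one-particle bound that Feito and Cao checked numerically for their protocol, and we show that other memoryless protocols exceed it, by a factor of up to $3.258\ldots$. Finally, when only measured information is counted, the gain over the best open-loop protocol has a linear bound if and only if open-loop control yields no power. Otherwise the gain grows at least as the power $2/3$ of the information.

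## 1 Introduction

Brownian ratchets turn fluctuations into directed motion and serve as models of molecular motors [1]. An open-loop flashing ratchet switches its potential on a fixed schedule. A closed-loop ratchet decides from measurements of the particles [2], and it has been realized experimentally [3]. It is natural to ask how much performance a given amount of information can buy.

Touchette and Lloyd answered this question for the reduction of entropy [4]. Cao, Feito and Touchette found a square-root law for the flux of a ratchet [5]. For the power, Feito and Cao [6] studied a saw-tooth potential of height $V_0$, period $L$ and asymmetry $a$, controlled by the sign of the force sent through a binary symmetric channel. For one particle, with $I$ in nats, they obtained

$$P\le R_1I,\qquad R_1=\frac{V_0^2}{8\gamma L^2a(1-a)} .\tag{1}$$

They derived eq. (1) as an approximate equality for small potentials and little information, and checked the inequality numerically for their protocol. They expected it to hold for every memoryless protocol. They also proposed that

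$$P^{\rm closed}-P^{\rm open}\le R\,I\tag{2}$$

for some constant $R$, a relation restated in the review [7].

Later work has treated the efficiency, the entropy balance and the mutual information of particular feedback ratchets [8–10]. General bounds for information engines [11–13] involve the information acquired along a trajectory. They do not settle eqs. (1) and (2), which concern the information per control action in a device whose switch also supplies work. To our knowledge, neither relation has been proved or disproved.

In this paper we find the optimal replacement for eq. (1) and determine when eq. (2) holds. We start from the duality between mutual information and a Bellman equation with a log-partition term, which is known in information-constrained control [14,15]. For a ratchet it leads to a first-order equation that can be analyzed without approximation.

## 2 The model

We consider $N$ overdamped particles that obey

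$$\gamma\dot x_i=\alpha(t)F(x_i)-F_{\rm ext}+\xi_i(t),\tag{3}$$

with independent white noises, $\mathbb E\,\xi_i(t)\xi_j(t')=2\gamma k_BT\delta_{ij}\delta(t-t')$, and a load $F_{\rm ext}>0$. The force $F=-V'$ derives from a nonconstant potential of period $L$. We assume that $F$ has bounded variation and that

$$-A\le F(x)\le B .$$

The saw-tooth rises linearly on $[0,aL]$ and falls linearly on $[aL,L]$. It has $A=V_0/(aL)$ and $B=V_0/[(1-a)L]$, so that $R_1=AB/(8\gamma)$.

The switch $\alpha(t)\in\{0,1\}$ may depend in any way on the past, on the present positions and on internal noise. As in [6], we also admit the limit of fast control. The controller then chooses a probability $\pi(t)\in[0,1]$ for $\alpha=1$, and the particles feel the force $\pi F$. Ordinary on-off controllers are the case $\pi\in\{0,1\}$.

For a run of duration $\mathcal T$, the power per particle is

$$P=F_{\rm ext}\,\mathbb E[x_{\rm cm}(\mathcal T)-x_{\rm cm}(0)]/\mathcal T .$$

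The information $I$ is the mutual information between $\alpha$ and the positions modulo $L$, at an instant drawn uniformly from the run. Long-time values are upper limits as $\mathcal T\to\infty$. For the stationary protocol of [6], this $I$ is the information used there. In general it is at most the information about the current positions held in the controller's state, by the data-processing inequality [16]. We use nats, so our constants must be multiplied by $\ln2$ to give the power per bit.

We set $\gamma=k_BT=1$ in the derivations, write $f=F_{\rm ext}$, and denote the spatial average over a period by $\langle\cdot\rangle$.

For one particle, let $g(x)$ be the probability of $\alpha=1$ given the position, and let $q=\mathbb E g$. Then

$$I=\mathbb E\,d(g\|q),\qquad d(g\|q)=g\ln\frac gq+(1-g)\ln\frac{1-g}{1-q}.$$

Replacing $q$ by any other constant can only increase this expectation. We also use the convex function

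$$\Lambda(y)=\ln(1-q+qe^y)$$

and the standard inequalities [16,17]

$$gy-\Lambda(y)\le d(g\|q),\qquad qy\le\Lambda(y)\le qy+\frac{y^2}8,\qquad d(g\|q)\ge2(g-q)^2 .\tag{4}$$

The first is an equality when $g=\Lambda'(y)$.

## 3 One particle

### 3.1 The exact power per unit of information

Take any run, with its value of $q$. Let $z(x)>0$ be a periodic Lipschitz function with $z'\le fz-\Lambda(Fz)$, and let $Z'=z$. Itô's formula, which holds for functions with a Lipschitz derivative [18], and eq. (4) give

$$\frac{\mathbb E[Z(x(\mathcal T))-Z(x(0))]}{\mathcal T}=\mathbb E[(gF-f)z+z']\le\mathbb E[gFz-\Lambda(Fz)]\le I .\tag{5}$$

The function $Z$ is increasing and gains $L\langle z\rangle$ per period, so $Z(y)-Z(x)\ge\langle z\rangle(y-x-L)$. Therefore

$$P\le\frac f{\langle z\rangle}I+\frac{fL}{\mathcal T}.\tag{6}$$

To choose $z$, consider the positive solutions of

$$z'=fz-\Lambda(Fz).\tag{7}$$

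Dividing by $z$ and using $\langle F\rangle=0$, we get

$$\frac1L\ln\frac{z(L)}{z(0)}=f-\langle n(F,z)\rangle,\qquad n(F,z):=\frac{\Lambda(Fz)}z-qF\in\Big[0,\frac{F^2z}8\Big].\tag{8}$$

The logarithmic derivative of $z$ is bounded, so expression (8) is positive for small $z(0)$. If it vanishes for some $z(0)$, eq. (7) has a periodic solution, which we insert in eq. (6).

Otherwise $z(L)>z(0)$ for every $z(0)$. We then take $\min\{z(x),z(0)+M(L-x)\}$ on $[0,L]$, with $M$ large. This is an admissible periodic function whose mean can be made arbitrarily large, and eq. (6) gives $P\le fL/\mathcal T$. This case includes $q=0$ and $q=1$.

Thus every controller satisfies

$$\boxed{\;P\le R^*I+\frac{F_{\rm ext}L}{\mathcal T},\qquad R^*=\frac1\gamma\sup\frac f{\langle z\rangle}\;}\tag{9}$$

where the supremum runs over $0<q<1$, $f>0$ and the positive periodic solutions of eq. (7).

The constant $R^*$ cannot be lowered. Given such a solution, use the memoryless policy

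$$g(x)=\Lambda'(Fz)=\frac{qe^{F(x)z(x)}}{1-q+qe^{F(x)z(x)}}.\tag{10}$$

In its stationary state, the computation in eq. (5) gives $\langle z\rangle\,\mathbb E\dot x=\mathbb E\,d(g\|q)\ge I$. Also $I>0$, because $g$ is not constant. Hence $P/I\ge f/\langle z\rangle$. So $R^*$ is exactly the supremum of the long-time ratio $P/I$, and memory does not increase it.

### 3.2 The optimal bound for given forces

Define the positive functions $k_1(z)=-\Lambda(-Az)$ and $k_2(z)=\Lambda(Bz)$. We show that

$$\boxed{\;R^*\le K(A/B)\,\frac{AB}\gamma\;}\tag{11}$$

with

$$K=\frac18\quad(A\le B),\qquad K=\frac1{AB}\sup_{0<q<1,\;z>0}\frac{q\,(Ak_2-Bk_1)}{z\,(k_1+k_2)}\quad(A>B).\tag{12}$$

Rescaling $z$ shows that $K$ depends only on $A/B$. Letting $z\to0$ at $q=1/2$ shows that $K\ge1/8$. Below, $z(x)$ is a positive periodic solution of eq. (7). We use repeatedly that $z'$ times any continuous function of $z$ has zero mean.

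*The case $A\le B$.* Since $(F+A)(F-B)\le0$, we have $F^2\le AB+(B-A)F$. With $\nu=(B-A)/8\ge0$, eqs. (4) and (7) give

$$z'\ge fz-\frac{AB}8z^2-Fz(q+\nu z).$$

Dividing by $z(q+\nu z)$ and averaging,

$$0\ge\Big\langle\frac{f-ABz/8}{q+\nu z}\Big\rangle\ge\Big\langle f-\frac{AB}8z\Big\rangle\Big\langle\frac1{q+\nu z}\Big\rangle .$$

The last step is Chebyshev's inequality for two nonincreasing functions of $z$. Hence $f\le AB\langle z\rangle/8$.

*The case $A>B$.* By convexity in $F$,

$$\Lambda(Fz)\le c_0+Fc_1,\qquad c_0=\frac{Ak_2-Bk_1}{A+B},\qquad c_1=\frac{k_1+k_2}{A+B},\tag{13}$$

with equality at $F=-A$ and $F=B$. Multiply eq. (7) by $\theta(z)=\max\{1/z,\,q/c_1\}$ and average. Since $z\theta\ge1$ and $\theta c_1\ge q$,

$$f\le f\langle z\theta\rangle=\langle\theta\Lambda(Fz)-qF\rangle\le\langle\theta c_0+B(\theta c_1-q)\rangle .$$

Where $\theta=q/c_1$, the last integrand is $qc_0/c_1$, which is at most $KABz$ by eq. (12). Where $\theta=1/z$, it is $n(B,z)\le B^2z/8\le KABz$. Hence $f\le KAB\langle z\rangle$, and eq. (11) is proved.

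*An explicit estimate.* Let $m(y)=1/(qy)-1/\Lambda(y)$, extended continuously by $m(0)=(1-q)/(2q)$. The logistic function $\Lambda'$ is log-concave, so Jensen's inequality gives

$$\frac{\Lambda(y)}y=\int_0^1\Lambda'(sy)\,ds\ge\sqrt{q\Lambda'(y)} .$$

This says that $m'\le0$. Put $\ell=-\ln(1-q)$, $m_1=m(-Az)$ and $m_2=m(Bz)$. Then $m_2\le m(0)\le m_1\le m(-\infty)=1/\ell$, and the ratio in eq. (12) equals

$$\frac{q\,(Am_1+Bm_2)}{(A+B)/(qAB)+z(m_1-m_2)}\le AB\,\frac{Aq^2/\ell+Bq(1-q)/2}{A+B}.$$

Consequently, for $A>B$,

$$K\le\frac{\kappa A+B/8}{A+B}<\kappa,\qquad\kappa:=\max_{0<q<1}\frac{q^2}{-\ln(1-q)}=0.4072\ldots\tag{14}$$

The maximum is at $q\simeq0.715$. In particular, the long-time power obeys $P\le\kappa ABI/\gamma$ for every potential, temperature and controller.

*Optimality of $K$.* For $A\le B$, the saw-tooth attains eq. (11), as shown in sect. 3.3. For $A>B$, fix $q$, $z_*>0$, $\delta>0$ and a small load $f<qB$. We build the potential and the solution together. Under $F=-A$, $z$ rises at the rate $h_1=k_1+fz$. Under $F=B$, it falls at the rate $h_2=k_2-fz$, which lies between $(qB-f)z$ and $Bz$.

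Begin with many identical teeth, in each of which $z$ goes from $z_*$ to $z_*+\delta$ and back. Each tooth contributes

$$\int F\,dx=\int_{z_*}^{z_*+\delta}\Big(\frac B{h_2}-\frac A{h_1}\Big)dz .$$

This is negative for small $f$, because $B/k_2<1/(qz)<A/k_1$.

Close the period by taking $F=B$ until $z=z_*e^{-fX}$, and then $F=0$ over a length $X$, which returns $z$ to $z_*$. The integral of $F$ over this closing part increases continuously from $0$ to $\infty$ with $X$. We can therefore choose $X$ so that $\langle F\rangle=0$. The integral of $z$ over the closing part is at most $z_*/(qB-f)+z_*/f$, whatever the number of teeth.

By eq. (8), $f/\langle z\rangle=\int n\,dx/\int z\,dx$, with $n\ge0$. As the number of teeth grows, the lower limit of this ratio is therefore at least its value for a single tooth. As $f\to0$ and $\delta\to0$, that value tends to

$$\frac{n(-A,z_*)/k_1+n(B,z_*)/k_2}{z_*(1/k_1+1/k_2)}=\frac{q\,(Ak_2-Bk_1)}{z_*(k_1+k_2)}.$$

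These potentials have long periods. Rescaling lengths and $k_BT$ by a common factor changes neither the forces nor $P/I$, so we may equally keep $L$ fixed and lower the temperature. Thus, for each value of $A/B$, no number smaller than $K(A/B)$ works for all potentials and temperatures.

### 3.3 The saw-tooth potential

From now on we take $L=1$. We first consider weak feedback, with $q=1/2$ and $z(0)=\epsilon\ll1$. Expression (8) is negative at $f=0$ and positive when $f$ is a large enough multiple of $\epsilon$. Hence there is a periodic solution with

$$f=O(\epsilon),\qquad z=\epsilon w\,[1+O(\epsilon)],\qquad w=e^{V/2}.$$

For the saw-tooth, eq. (13) is an equality. Dividing eq. (7) by $c_1$ and averaging gives $f\langle z/c_1\rangle=\langle c_0/c_1\rangle$. Since $\Lambda(y)=y/2+y^2/8+O(y^4)$,

$$c_0=\frac{AB}8z^2+O(z^4),\qquad c_1=\frac z2-\frac{A-B}8z^2+O(z^4).$$

It follows that

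$$\frac f{\langle z\rangle}=\frac{AB}8\Big[1+\epsilon\,\frac{A-B}4\,\frac{\langle w^2\rangle-\langle w\rangle^2}{\langle w\rangle}+O(\epsilon^2)\Big].\tag{15}$$

Combining this with eqs. (9), (11) and (14), we obtain for every $V_0>0$

$$\boxed{\;R^*=R_1\quad(a\ge\tfrac12),\qquad R_1<R^*<8\kappa R_1\quad(a<\tfrac12).\;}\tag{16}$$

So eq. (1) holds for all controllers when $a\ge1/2$. For every $a<1/2$, including the value $a=1/3$ used in [6], it is violated by the memoryless policy (10).

The factor $8\kappa=3.258\ldots$ is optimal within the saw-tooth family, and a simple protocol approaches it. Keep the potential off while the particle is in the top fraction $\delta$ of the rising side, and take $g=q$ elsewhere. With $U'=f-gF$, the stationary density $\rho$ and current $J$ satisfy

$$\frac{\rho(x)}J=\frac{\int_x^{x+1}e^{U(y)-U(x)}dy}{1-e^{f-q\delta V_0}} .$$

Let $a\to0$ at fixed $V_0$. For $x$ in the window where $g=0$, the integral tends uniformly to $(1-e^{-M})/M$, with $M=qV_0-f$. Moreover, $I\le\mathbb E\,d(g\|q)$, which is $\ell$ times the probability of the window. Therefore

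$$\liminf_{a\to0}\frac P{AB\,I}\ge\frac{fM\,(1-e^{f-q\delta V_0})}{V_0^2\,\ell\,\delta\,(1-e^{-M})}.$$

Take $f=q\delta(1-\delta)V_0$, and let $V_0\to\infty$ and then $\delta\to0$. The right side tends to $q^2/\ell$, whose maximum is $\kappa$. This also proves that $K\to\kappa$ as $A/B\to\infty$.

### 3.4 The binary symmetric channel

We now prove eq. (1) for the protocol of [6], at every height, load and noise level $p\le1/2$. This protocol has $g=p$ on the rising side and $g=1-p$ on the falling side. By eq. (16) we need only treat $a<1/2$, and we may assume $J>0$.

Put $\Delta=(1-2p)V_0$. Dividing $J=(gF-f)\rho-\rho'$ by $\rho$ and averaging gives $J\langle1/\rho\rangle=\Delta-f$.

The density decreases along the rising side, so its values at the bottom and at the top satisfy $\rho_{\rm b}>\rho_{\rm t}$. On either side, as a function of the normalized distance $y\in[0,1]$ from the top,

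$$\rho=\rho_{\rm t}+(\rho_{\rm b}-\rho_{\rm t})\frac{e^{\lambda y}-1}{e^\lambda-1}.$$

Here $\lambda=pV_0+fa$ on the rising side, and $\lambda$ is larger by $\Delta-f>0$ on the falling side. The last fraction decreases with $\lambda$, so the mean density is larger on the rising side. The probability $b$ of that side thus satisfies $b\ge a$.

By the Cauchy–Schwarz inequality on each side,

$$\Big\langle\frac1\rho\Big\rangle\ge\frac{a^2}b+\frac{(1-a)^2}{1-b}=\frac{a(1-a)+(1-2a)(b-a)}{b(1-b)}\ge\frac{a(1-a)}{b(1-b)}.$$

The last inequality in eq. (4) gives $I\ge2b(1-b)(1-2p)^2$. Hence

$$P=\frac{f(\Delta-f)}{\langle1/\rho\rangle}\le\frac{\Delta^2\,b(1-b)}{4a(1-a)}\le R_1I .$$

This confirms the numerical observation of [6]. The violations in eq. (16) require a different channel.

## 4 Any number of particles

Each of the $N$ particles is a one-particle ratchet whose controller includes the other particles. Applying eq. (9) to each of them, we find at long times

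$$P\le\frac{R^*}N\sum_{i=1}^NI(x_i;\alpha)\le R^*I .\tag{17}$$

Let $H$ denote entropy, and let $\mathcal C=\sum_iH(x_i)-H(x_1,\dots,x_N)$ be the total correlation of the positions. Subadditivity of the entropy conditioned on $\alpha$ gives $\sum_iI(x_i;\alpha)\le I+\mathcal C$. Therefore

$$P\le\frac{R^*}N\,(I+\mathcal C).\tag{18}$$

The few-particle estimate of [6] assumes independent positions and scales as $I/N$. Equation (18) establishes this scaling when $\mathcal C=0$ and bounds the effect of correlations. The term $\mathcal C$ cannot be dropped for general controllers. An open-loop schedule gives the same power per particle for every $N$, while $I\le\ln2$.

## 5 Comparison with open-loop protocols

We return to one particle. Let $P^{\rm open}\ge0$ be the supremum of the long-time power over all loads and all deterministic schedules $\pi=s(t)\in[0,1]$.

With the information of sect. 2, eq. (2) follows at once from eq. (9). However, that definition assigns information even to a fixed schedule, because the position is correlated with the clock. To isolate the value of measurement, let $I_t$ be the mutual information between $x(t)$ modulo $L$ and $\alpha(t)$ at a fixed time, and let $\bar I$ be its time average. Then $\bar I=0$ for a fixed schedule, and $\bar I=I$ for stationary protocols such as that of [6].

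Let $P^{\rm closed}(\bar I)$ be the supremum of the long-time power with information at most $\bar I$. We prove that

$$P^{\rm closed}(\bar I)-P^{\rm open}\le C\,\bar I^{1/2}\quad\text{always},\tag{19}$$

$$P^{\rm closed}(\bar I)\le C\,\bar I\quad\text{if }P^{\rm open}=0,\tag{20}$$

$$P^{\rm closed}(\bar I)-P^{\rm open}\ge c\,\bar I^{2/3}\quad\text{for small }\bar I,\text{ if }P^{\rm open}>0 .\tag{21}$$

In this section, $c$ and $C$, with or without subscripts, are positive constants that depend only on the potential and the temperature. We put $F_m=\max|F|$ and assume $f\le F_m$, since larger loads give negative power.

### 5.1 Response to a change of protocol

Consider on the circle the equation

$$\partial_t\rho=\rho''-(\omega\rho)',\qquad\rho(x,0)=1 .$$

Suppose that $|\omega|\le2F_m$ and that the spatial variation of $\omega$ obeys $|d\omega|\le2|dF|$ at every time. Then, for all $t$,

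$$c\le\rho\le C,\qquad|\rho'|\le C .\tag{22}$$

The first two bounds follow from Aronson's theorem [19]. It states that, over times up to one, the transition density of a diffusion with bounded measurable drift lies between two Gaussian kernels, with constants that depend only on the bound on the drift. For $t\le1$ we integrate these kernels against the initial density. For $t>1$ we integrate them against the probability density at time $t-1$.

For the gradient, let $G_r$ be the periodic heat kernel. Duhamel's formula gives

$$\rho'(t)=G_h'*\rho(t-h)-\int_0^hG_r'*(\omega\rho'+\rho\,d\omega)(t-r)\,dr .$$

We have $\int|G_r'|\,dx\le(\pi r)^{-1/2}$, and $\int_0^1|G_r'(x)|\,dr\le C$ uniformly in $x$. Hence

$$|\rho'(t)|\le Ch^{-1/2}+4F_m\sqrt{h/\pi}\,\sup|\rho'|+C\int|dF| .$$

A small fixed $h$ lets us absorb the middle term. For $t<h$ we start from time zero, where the first term vanishes. This estimate, and eq. (24) below, are obtained for smooth coefficients. They extend by smoothing, since the bounds do not depend on the smoothness.

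Now fix a schedule $s$ on $[0,\mathcal T]$ and a load $f$, and call its mean displacement $D_s(f)$. Let $\varphi(x,t)$ be the mean final position starting from $x$ at time $t$. Differentiating the backward equation, we find that $u=\varphi'$ obeys

$$\partial_tu=-[u'+(sF-f)u]',\qquad u(x,\mathcal T)=1 .$$

In reversed time this has the form just studied, so $u$ satisfies eq. (22). Apply Itô's formula to $\varphi$ along a run with any controller $\pi$, any load $\tilde f$ and the same initial law. The mean displacement $D$ of that run satisfies

$$D-D_s(f)=\int_0^{\mathcal T}\mathbb E\big\{[(\pi-s)F-(\tilde f-f)]\,u\big\}\,dt .\tag{23}$$

Since $u>0$ and $\langle u\rangle=1$, the function $\varphi(x,0)-x$ varies by at most one. Changing the initial law therefore changes the displacement by at most one. The same holds for any policy $\pi=g(x,t)$. Repeating such a run periodically gives a long-time power of at least $f(D-1)/\mathcal T$. In particular, $f[D_s(f)-1]\le\mathcal TP^{\rm open}$.

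### 5.2 Upper bounds

Given a controller, choose $s(t)=\mathbb E\pi(t)$. Conditioning on the position and using the last inequality in eq. (4), we get $|\mathbb E[(\pi-s)Fu]|\le CI_t^{1/2}$. Equation (23) and Jensen's inequality then give

$$D\le D_s(f)+C\mathcal T\bar I^{1/2}.$$

Multiplying by $f/\mathcal T$ and letting $\mathcal T\to\infty$ proves eq. (19).

If $P^{\rm open}=0$, then $D_s(f/2)\le1$. Comparing the loads $f$ and $f/2$ in eq. (23) gives $D_s(f)\le1-cf\mathcal T/2$. Hence $P\le f(C\bar I^{1/2}-cf/2)$ at long times, and maximizing over $f$ proves eq. (20).

### 5.3 Lower bound

The idea is to measure only near the times when a good schedule switches. No knowledge of the optimal schedule is needed.

Assume $P^{\rm open}>0$, and fix $0<\eta<P^{\rm open}/4$ and a small time $\tau$. Take a load, a schedule and an arbitrarily large multiple $\mathcal T$ of $\tau$ such that $fD_s\ge(P^{\rm open}-\eta)\mathcal T$, starting from the uniform density. Since $D_s\le F_m\mathcal T$, the load is at least $P^{\rm open}/(2F_m)$.

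Choose disjoint time intervals $E$, and let $\mu_E$ be the mean of $s$ on $E$. Keep $g=s$ outside these intervals. On $E$, use

$$g(x,t)=\mu_E+\epsilon\,\mu_E(1-\mu_E)\frac{F(x)}{F_m},\qquad0\le\epsilon\le1 .$$

For the saw-tooth, this policy reads only the sign of the force, through a noisy channel. Its density $\rho$ satisfies eq. (22).

Let $\sigma(t)=\langle\rho Fu\rangle$. The currents $j_\rho=(gF-f)\rho-\rho'$ and $j_u=u'+(sF-f)u$ are bounded, and $Fu$ and $F\rho$ have uniformly bounded variation. Integration by parts gives

$$|\dot\sigma|=\Big|\int j_\rho\,d(Fu)+\int j_u\,d(F\rho)\Big|\le C_1 .\tag{24}$$

On each interval, $s-\mu_E$ has zero integral and $\int_E|s-\mu_E|\,dt\le2|E|\mu_E(1-\mu_E)$. Also, $\langle\rho F^2u\rangle/F_m\ge c_1$. Equations (23) and (24) therefore give

$$D-D_s\ge\sum_E|E|\,\mu_E(1-\mu_E)\,(c_1\epsilon-C_1|E|).\tag{25}$$

The inequality $d(g\|\mu)\le(g-\mu)^2/[\mu(1-\mu)]$ bounds the information used:

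$$\mathcal T\bar I\le\epsilon^2\sum_E|E|\,\mu_E(1-\mu_E).\tag{26}$$

It remains to find enough intervals with $\mu_E$ different from $0$ and $1$. The second law guarantees them. First take $\epsilon=0$ and divide the whole run into intervals of length $\tau$, with means $\mu_k$. By eq. (25), the resulting step schedule has $fD\ge P^{\rm open}\mathcal T/2$ if $\tau$ is small.

Normalize $V$ so that $0\le V\le V_0$, and consider the free energy $\langle\rho(\mu_kV+\ln\rho)\rangle$. It starts below $V_0$ and is never negative. Between steps it changes at the rate $-\langle j_\rho^2/\rho\rangle-f\langle j_\rho\rangle$. At a step it rises by at most $V_0|\mu_{k+1}-\mu_k|$. Hence

$$fD\le V_0\Big(1+\sum_k|\mu_{k+1}-\mu_k|\Big),$$

and so $\sum_k|\mu_{k+1}-\mu_k|\ge c_2\mathcal T$ for large $\mathcal T$.

The union $E$ of the intervals $k$ and $k+1$ satisfies $|\mu_{k+1}-\mu_k|\le4\mu_E(1-\mu_E)$. Taking either the even or the odd $k$, we get disjoint intervals of length $2\tau$ with $\sum_E\mu_E(1-\mu_E)\ge c_2\mathcal T/8$. Discard intervals until this sum lies between $c_2\mathcal T/8$ and $c_2\mathcal T/8+1/4$.

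Now modify the original schedule on the remaining intervals, with $\epsilon=4C_1\tau/c_1$. Equations (25) and (26) become

$$D-D_s\ge c_3\epsilon^2\mathcal T,\qquad\bar I\le C_3\epsilon^3 .$$

Repeat the run periodically, and let $\mathcal T\to\infty$ and $\eta\to0$. We obtain $P^{\rm closed}(C_3\epsilon^3)\ge P^{\rm open}+c\epsilon^2$ for all small $\epsilon$, which is eq. (21).

### 5.4 Application to the saw-tooth

The standard slow-switching calculation [1] shows that $P^{\rm open}>0$ for every $a<1/2$ and $V_0>0$. Let $w_\pm=e^{\pm V}/\langle e^{\pm V}\rangle$ and $Y(x)=\int_0^xw_+$. At zero load, the off phase produces no mean displacement. During the on phase, $Y(x(t))$ is a martingale and the density relaxes from $1$ to $w_-$. The displacement per cycle therefore tends to

$$\langle(Y-x)(1-w_-)\rangle=\frac{1-2a}{2y}\Big[y\coth y+\frac{y^2}{\sinh^2y}-2\Big],\qquad y=\frac{V_0}2 .$$

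The bracket multiplied by $\sinh^2y$ equals $\sum_{k\ge3}(k/2-1)(2y)^{2k}/(2k)!$, which is positive. By eq. (23), the velocity remains positive under a small load.

Thus, for these saw-tooth ratchets, eq. (2) fails for every finite $R$ when the information is measured by $\bar I$.

## 6 Concluding remarks

We have obtained the exact maximum power per unit of information of a one-particle flashing ratchet, eq. (9), and its optimal bound in terms of the two extreme forces, eq. (11). Both bounds hold for any controller and extend to any number of particles. The constant of Feito and Cao is valid for their one-particle protocol, and it is optimal over all controllers for saw-teeth with $a\ge1/2$. For $a<1/2$ it must be increased, by a factor that approaches but never reaches $3.258\ldots$.

The analogy with the linear bound of Touchette and Lloyd [4] does not carry over to the gain in power. A ratchet that already works without feedback profits more than linearly from a small amount of measured information, if it spends that information near its switching times.

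We have not determined the exact growth of this gain between the powers $2/3$ and $1/2$. Our lower bound concerns time-averaged information, and it does not exclude a linear law when $I_t$ is capped at every instant. The corresponding optimal bounds in terms of non-redundant information per unit time, a question raised in [7], also remain to be found.
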